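# The exact diameter of stochastic Kronecker graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Tabor proved that a stochastic Kronecker graph has bounded diameter as soon as it is connected. We determine this diameter exactly. For every parameter choice in their theorem, including critical ones, it is concentrated on a single integer, given by a finite-dimensional entropy formula. The formula extends to larger initiator matrices, and it has a closed form when $\alpha=\gamma$. We also remove the connectivity hypothesis, by finding exactly the $2\times2$ initiators for which all components have bounded diameter.

## 1. Introduction

Let $A$ be a finite alphabet with $|A|\ge2$, and let $P$ be a fixed symmetric $A\times A$ matrix with entries in $[0,1]$. The Kronecker graph $K=K(n,P)$ has vertex set $A^n$. Distinct words $x,y$ are adjacent, independently, with probability
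$$p(x,y)=\prod_{i=1}^nP(x(i),y(i)).$$
We use this notation also when $x=y$. In the *binary model*, $A=\{0,1\}$ and
$$P(1,1)=\alpha,\qquad P(0,1)=\beta,\qquad P(0,0)=\gamma,\qquad \alpha\ge\gamma .$$
We assume $\alpha,\beta>0$, since otherwise $K$ has maximum degree at most one. For a general alphabet we likewise assume that some letter, called $1$, has $P(1,a)>0$ for all $a$.

Write $d_a=\sum_bP(a,b)$. Logarithms are natural, $H$ is Shannon entropy, and "a.a.s." means with probability tending to one as $n\to\infty$.

### Previous results

Mahdian and Xu [6] proved that the binary model a.a.s. has bounded diameter if $\alpha\ge\beta\ge\gamma$ and $\beta+\gamma>1$. Radcliffe and Young [7] showed that it is a.a.s. connected exactly when
$$\beta+\gamma>1\qquad\text{or}\qquad \beta=1,\ \gamma=0,\ \alpha>0. \tag{1}$$
Łuczak and Tabor [5] (see also [1]) proved that under (1) the diameter is a.a.s. at most some constant $a(\alpha,\beta,\gamma)$. To my knowledge this is the best previous result on the diameter.

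Below the connectivity threshold, a giant component exists if $d_0d_1\ge1$ and $(d_0,d_1)\ne(1,1)$, and does not exist if $d_0d_1<1$ [3, 6, 7]. For general alphabets, Radcliffe and Young proved that if $\sum_a d_a\log d_a>0$, then a certain core of $K$ is connected and has diameter $O(n)$.

### New results

A *$k$-walk* is a random vector $X=(X_0,\dots,X_k)\in A^{k+1}$, not necessarily Markov, with $P(X_{t-1},X_t)>0$ almost surely for all $t$. Let $k\ge2$ and call $R=\{0,k\}$ the set of *roots*. For nonempty $S\subseteq\{0,\dots,k\}\setminus R$, put $X_S=(X_t)_{t\in S}$ and
$$J(S)=\{t:\ t-1,\,t\in S\cup R\},\qquad 
f_X(S)=H(X_S\mid X_R)+\sum_{t\in J(S)}\mathbb E\log P(X_{t-1},X_t).$$
For a probability law $\mu$ on $A^2$, define
$$\Phi_k(\mu)=\max_{X:\ (X_0,X_k)\sim\mu}\ \min_S f_X(S),\qquad 
\ell(\mu)=\min\{k\ge2:\Phi_k(\mu)>0\}.$$
Each $f_X(S)$ is continuous and concave in the law of $X$. Thus $\Phi_k(\mu)$ is the value of a finite concave maximisation problem that does not involve $n$.

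**Theorem 1 (exact diameter).**

(a) *Let $A$ be any alphabet. Suppose that all entries of $P$ are positive, all $d_a>1$, and each row has at most one entry equal to $1$. Then $D(P):=\max_\mu\ell(\mu)$ is finite, and a.a.s.*
$$\operatorname{diam}K=D(P).$$

(b) *In the binary model let $\beta=1$, $\gamma=0$ and $0<\alpha<1$. Let $e(\mu)\in\{0,1,2\}$ count the coordinates that are $\mu$-almost surely $0$, and obtain $\mu^*$ by changing these coordinates to $1$. Then a.a.s.*
$$\operatorname{diam}K=\max_\mu\big(e(\mu)+\ell(\mu^*)\big)<\infty .$$

This covers all of (1) except the trivial case $\alpha=\beta=1$. There $1^n$ is adjacent to every other vertex, so the diameter is $1$ if $\gamma=1$ and a.a.s. $2$ otherwise.

**Theorem 2 (explicit values).** *In the binary model let $1<\beta+\gamma<2$, and put*
$$m_k^\pm=\tfrac12\big((\beta+\gamma)^k\pm|\beta-\gamma|^k\big).$$
*The following hold a.a.s.*

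(a) *If $\alpha=\gamma\ge\beta$, then $\operatorname{diam}K=\min\{k:m_k^->1\}$.*

(b) *If $\alpha=\gamma<\beta$, then $\operatorname{diam}K=\min\{k\ge2:t_{k-1}+t_k>1\}$, where*
$$t_k=\frac{\max\{0,\log m_k^+\}}{\log(m_k^+/m_k^-)}.$$

(c) *For every $\alpha\ge\gamma$,*
$$\operatorname{diam}K\le\left\lceil\frac{\log(1+\sqrt2)}{\log(\beta+\gamma)}\right\rceil .$$
*The constant $1+\sqrt2$ cannot be lowered.*

Let $\operatorname{diam}^*K$ be the largest diameter of a component of $K$.

**Theorem 3 (exact range of bounded diameter).** *In the binary model, let $\rho$ be the largest eigenvalue of $P$.*

(a) *If $\rho<1$ or*
$$(\alpha+\beta)^{\alpha+\beta}(\beta+\gamma)^{\beta+\gamma}>1, \tag{2}$$
*then a.a.s. $\operatorname{diam}^*K$ is at most a constant depending only on $P$.*

(b) *In all other cases, a.a.s. $\operatorname{diam}^*K\ge cn/\log n$ for some $c=c(P)>0$.*

Since $d\log d>\log d$ for $d\ne1$, condition (2) holds whenever $d_0d_1\ge1$ and $(d_0,d_1)\neq(1,1)$. So the giant component has bounded diameter throughout the range described above. We do not determine the exact order of growth in Theorem 3(b).

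**Sources of ideas.** Imposing one condition for each rooted subgraph follows Spencer's treatment of extension statements [8]. The Markov chain $M$ below, and the idea of following it into a core, come from [7]. Inequality (5) is a spread estimate in the spirit of [2]. We use standard facts about entropy and the following form of Janson's inequality [4, Theorem 2.14].

> Let $I_1,I_2,\dots$ be finitely many products of variables from a family of independent Bernoulli variables. Let $m=\sum_i\mathbb EI_i$. Let $\bar\Delta=\sum\mathbb E I_iI_j$, summed over ordered pairs sharing a variable, including $i=j$. Then $\mathbb P(\sum_i I_i=0)\le\exp(-m^2/(2\bar\Delta))$.

## 2. Finding paths

The *type* of a tuple of words $(x_0,\dots,x_k)$ is the law of $(x_0(I),\dots,x_k(I))$, where $I$ is uniform in $\{1,\dots,n\}$. In the next lemma we also allow the root set $R=\{0\}$, with the same definitions of $J(S)$ and $f_X(S)$.

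**Lemma 4.** *Let $X$ be a $k$-walk with $f_X(S)>0$ for all $S$, and let $\eta>0$. The law of $X_R$ has a neighbourhood $\mathcal U$ for which the following holds a.a.s. Every tuple of words $x_R$ with type in $\mathcal U$ extends to a tuple $(x_0,\dots,x_k)$ whose consecutive terms are equal or adjacent in $K$, and whose type is within $\eta$ of the law of $X$.*

*Proof.* For each $a\in A^R$, fix a conditional law for the non-root letters. Use that of $X$ if $\mathbb P(X_R=a)>0$, and otherwise set all non-root letters equal to $1$.

Given $x_R$, divide the coordinates on which $x_R$ reads $a$ according to this law, rounding to integers and keeping zeros. This gives the law of a $k$-walk $X'$ which is the type of some extension of $x_R$. If $\mathcal U$ is small and $n$ is large, this law is within $\eta$ of that of $X$. By continuity we may also assume $f_{X'}(S)\ge c$ for all $S$, with $c>0$ independent of $x_R$ and $n$. Let $\mathcal T$ be the set of extensions of $x_R$ having this type.

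For $1\le t\le k$ and every ordered pair of words $(x,y)$, possibly equal, take independent Bernoulli variables $\xi_t(x,y)$ with mean $p(x,y)/(2k)$. Join distinct $x,y$ if some $\xi_t(x,y)$ or $\xi_t(y,x)$ equals one. The resulting graph can be coupled as a subgraph of $K$. So it suffices to find a member of $\mathcal T$ with $\prod_t\xi_t(x_{t-1},x_t)=1$.

The mean of the $t$-th factor is the same for all members of $\mathcal T$, namely
$$p_t=(2k)^{-1}\exp\big(n\,\mathbb E\log P(X'_{t-1},X'_t)\big).$$
Put $m=|\mathcal T|\prod_tp_t$. Let $N_S$ be the number of distinct restrictions to $S$ of members of $\mathcal T$. This is a product of multinomial coefficients, so
$$N_S\ge n^{-O(1)}e^{nH(X'_S\mid X'_R)}.$$
Coordinate permutations fixing $x_R$ act transitively on $\mathcal T$. Hence each restriction has exactly $|\mathcal T|/N_S$ extensions.

Suppose two members of $\mathcal T$ agree at exactly the non-root positions in $S$. They then share exactly the variables indexed by $J(S)$, and they share none if $S$ is empty. Therefore
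$$\frac{\bar\Delta}{m^2}\le\sum_{S\neq\emptyset}\Big(N_S\prod_{t\in J(S)}p_t\Big)^{-1}\le n^{O(1)}e^{-cn}.$$
By Janson's inequality the failure probability is at most $\exp(-e^{cn/2})$ for large $n$. A union bound over the at most $|A|^{2n}$ choices of $x_R$ completes the proof. ∎

Let $M(a,b)=P(a,b)/d_a$. This stochastic matrix has stationary law $\pi(a)\propto d_a$, and $M^2$ has positive entries. For a law $\tau$ on $A$ put
$$g(\tau)=\sum_a\tau(a)\log d_a .$$
If $Y\sim\tau$ and $Y'$ is obtained from $Y$ by one step of $M$, then
$$H(Y'\mid Y)+\mathbb E\log P(Y,Y')=g(\tau). \tag{3}$$
Call $\tau$ *$c$-expanding* if $g(\tau M^t)\ge c$ for all $t\ge0$. Put $C=-2\log\min_aP(1,a)$.

**Lemma 5.** *Let $c>0$, and suppose both marginals of $\mu$ are $c$-expanding. For each $1\le j\le k-1$ there is a $k$-walk $X$ with $(X_0,X_k)\sim\mu$ and*
$$f_X(S)\ge c|S|-(c+C)\mathbf 1_{j\in S}\qquad\text{for all }S. \tag{4}$$
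*Consequently $\Phi_k(\mu)>0$ whenever $k>2+C/c$.*

*Proof.* Sample $(X_0,X_k)\sim\mu$. Run $M$ from $X_0$ to generate $X_1,\dots,X_{j-1}$. With fresh randomness, run $M$ from $X_k$ to generate $X_{k-1},\dots,X_{j+1}$. Set $X_j=1$. By the chain rule, the Markov property, and the fact that conditioning reduces entropy,
$$H(X_S\mid X_0,X_k)\ge\sum_{t\in S,\ t<j}H(X_t\mid X_{t-1})+\sum_{t\in S,\ t>j}H(X_t\mid X_{t+1}).$$
Assign to $t\in S$ the step $\{t-1,t\}$ if $t<j$, the step $\{t,t+1\}$ if $t>j$, and both steps if $t=j$. Every step counted by $J(S)$ is assigned. Including further steps only lowers the sum, because $\log P\le0$. By (3), each $t\in S\setminus\{j\}$ contributes at least $c$. The element $j$, if present, contributes at least $-C$. This proves (4).

Now average these $k-1$ laws. By concavity, the resulting walk satisfies
$$f(S)\ge|S|\Big(c-\frac{c+C}{k-1}\Big),$$
which is positive when $k>2+C/c$. ∎

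## 3. Excluding paths

We must handle the critical case $\Phi_j(\mu)=0$, in which a given pair may be joined by a short path with probability bounded away from zero. We therefore work with many pairs at once, and avoid losing any polynomial factors.

**Proposition 6.** *Suppose each row of $P$ has at most one entry equal to $1$. Let $\mu$ be a law on $A^2$ and let $1\le k<\ell(\mu)$. Assume that*

1. *for some $c>0$, all laws sufficiently close to $\mu$ have $c$-expanding marginals;*
2. *the first marginal of $\mu$ gives positive mass to a letter $a$ whose row in $P$ is positive.*

*For each $n$ let $(u,v)$ be a pair of words whose type $\mu_n$ satisfies $\operatorname{supp}\mu_n\subseteq\operatorname{supp}\mu$ and $\|\mu_n-\mu\|_\infty\le1/n$. Then a.a.s. some word $u'$ differing from $u$ in exactly one coordinate has $\operatorname{dist}(u',v)>k$.*

Such pairs $(u,v)$ always exist, by rounding.

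*Proof.* Let $L_j$ be the set of vertices at distance exactly $j$ from $v$, and put
$$Z_j=\sum_{x\in L_{j-1}}p(u,x)\qquad(1\le j\le k).$$

**Step 1.** *For every $\varepsilon\in(0,1)$ there is $B\ge1$ such that $\mathbb P(Z_j>B)<\varepsilon$ for all $j\le k$ and all large $n$.*

We have $Z_1\le1$. Let $2\le j\le k$ and suppose that $\mathbb P(Z_j>B)\ge\varepsilon$. Sample $K$ conditionally on this event. Choose $x_1\in L_{j-1}$ with probability $p(u,x_1)/Z_j$, choose a shortest path $x_1,\dots,x_j=v$, and set $x_0=u$.

Fix a nonempty $S\subseteq\{1,\dots,j-1\}$ and a possible value $y_S$ of $x_S$, and put $y_0=u$, $y_j=v$. The event $x_S=y_S$ requires the distinct edges $y_{t-1}y_t$, for $t\in J(S)\setminus\{1\}$, to be present. Note that $1\in J(S)$ exactly when $1\in S$. In that case the event also requires $y_1$ to be chosen, which given the graph has probability at most $p(u,y_1)/B$. Thus
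$$\mathbb P(x_S=y_S)\le\varepsilon^{-1}B^{-\mathbf 1_{1\in S}}\prod_{t\in J(S)}p(y_{t-1},y_t). \tag{5}$$
Taking logarithms and averaging gives
$$H(x_S)+\sum_{t\in J(S)}\mathbb E\log p(x_{t-1},x_t)\ge\log\varepsilon+\mathbf 1_{1\in S}\log B .$$

Let $I$ be an independent uniform coordinate and put $X_t=x_t(I)$. Then $X$ is a $j$-walk with end law $\mu_n$, and $\mathbb E\log p(x_{t-1},x_t)=n\,\mathbb E\log P(X_{t-1},X_t)$. Since $(X_0,X_j)$ is a function of $I$, subadditivity of entropy gives
$$H(x_S)\le nH(X_S\mid I)\le nH(X_S\mid X_0,X_j).$$
Hence
$$nf_X(S)\ge\log\varepsilon+\mathbf 1_{1\in S}\log B. \tag{6}$$

We next perturb $X$ so that all these quantities become positive. Fix a large constant $T$ with $cT>\log(1/\varepsilon)$. For $n\ge2T$ define $\mu'$ by
$$\mu=(1-T/n)\mu_n+(T/n)\mu'.$$
Then $\mu'$ has total mass one, vanishes outside $\operatorname{supp}\mu$, and satisfies $\|\mu'-\mu\|_\infty\le1/T$. So for large $T$ it is a probability law with $c$-expanding marginals. By (4) there is a $j$-walk $Y$ with end law $\mu'$ such that $f_Y(S)\ge c$ if $1\notin S$, and $f_Y(S)\ge-C$ if $1\in S$.

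Let $W$ be the mixture of $X$ and $Y$ with weights $1-T/n$ and $T/n$. Its end law is exactly $\mu$. By concavity and (6),
$$nf_W(S)\ge\begin{cases}\log\varepsilon+cT,&1\notin S,\\ \log\varepsilon+\frac12\log B-CT,&1\in S.\end{cases}$$
If $B>\varepsilon^{-2}e^{2CT}$, both bounds are positive. Then $\Phi_j(\mu)>0$, contradicting $j<\ell(\mu)$. This proves Step 1.

**Step 2.** Fix a letter $b\ne a$. Let $U$ be the set of words, other than $v$, obtained from $u$ by changing one occurrence of $a$ to $b$. By assumption 2, $|U|\to\infty$. With $\kappa=1/\min_{a'}P(a,a')$,
$$p(u',x)\le\kappa\,p(u,x)\qquad(u'\in U,\ x\in A^n). \tag{7}$$
Let $\omega$ be the largest entry of $P$ that is smaller than $1$. Every edge probability $p$ either equals $1$ or is at most $\omega$. In the latter case $1-p\ge e^{-p/(1-\omega)}$.

Let $U_j=\{u'\in U:\operatorname{dist}(u',v)>j\}$, so that $U_0=U$. Expose $L_0,\dots,L_{j-1}$ by breadth-first search. This determines $Z_j$ and $U_{j-1}$, and it examines no pair between $L_{j-1}$ and $U_{j-1}$.

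Suppose that $Z_j\le B$. By (7), at most $\kappa B$ vertices $x\in L_{j-1}$ have $p(u',x)=1$ for some $u'\in U$. By the hypothesis on rows, each such $x$ has only one such $u'$. Discard these at most $\kappa B$ words $u'$. By (7) again, each remaining member of $U_{j-1}$ lies in $U_j$, independently, with probability at least
$$\zeta=e^{-\kappa B/(1-\omega)}>0 .$$
Apply Chebyshev's inequality successively for $j=1,\dots,k$, together with Step 1. With probability at least $1-k\varepsilon-o(1)$ we get $|U_k|\ge(\zeta/2)^k|U|>0$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

## 4. Proof of Theorem 1

**(a)** Every law on $A$ is $c$-expanding with $c=\min_a\log d_a>0$. So $D(P)$ is finite by Lemma 5.

By Lemma 4, each $\mu$ has a neighbourhood such that a.a.s. all pairs with type in it are at distance at most $\ell(\mu)$. Finitely many of these neighbourhoods cover the simplex of laws on $A^2$. Hence a.a.s. $\operatorname{diam}K\le D(P)$.

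For the reverse inequality, apply Proposition 6 to a maximising $\mu$, with $k=D(P)-1$.

**(b)** Here $d_0=1$, $d_1=1+\alpha$, and $M(a,1)\ge\alpha/(1+\alpha)$ for both letters $a$. So each $\tau$ is $c$-expanding with
$$c=\min\{\tau(1),\alpha/(1+\alpha)\}\log(1+\alpha).$$
Both marginals of $\mu^*$ give positive mass to $1$. Therefore Lemma 5 and Proposition 6 apply to every $\mu^*$.

Every word is adjacent to its complement. Given a pair with type near $\mu$, complement the $e(\mu)$ words corresponding to the changed coordinates. The new pair has type near $\mu^*$. By Lemma 4 and compactness, a.a.s. the diameter is at most the maximum of $e(\mu)+\ell(\mu^*)$ over some finite set of laws.

It remains to show, for each fixed $\mu$, that a.a.s. $\operatorname{diam}K\ge e(\mu)+\ell(\mu^*)$. Note that the only neighbour of $0^n$ is $1^n$.

* If $e(\mu)=0$, this is Proposition 6.
* If $e(\mu)=1$, assume by symmetry that the second coordinate is changed. Apply Proposition 6 to $\mu^*$, for which $v=1^n$. It gives $u'\neq0^n$ with $\operatorname{dist}(u',1^n)\ge\ell(\mu^*)$. Hence $\operatorname{dist}(u',0^n)\ge\ell(\mu^*)+1$.
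* If $e(\mu)=2$, then $\Phi_2(\mu^*)=\log(1+\alpha^2)>0$, so we need a pair at distance at least $4$. With probability $1-\alpha^n$, some word $x$ with a single $1$ is not adjacent to $1^n$. Its only neighbour is then its complement. With probability at least $1-n\alpha^{n-1}$, no word with a single $0$ is adjacent to $1^n$. When both events hold, $\operatorname{dist}(x,0^n)\ge4$. ∎

## 5. Proof of Theorem 2

Put $\Lambda_k(\mu)=\sum_{a,b}\mu(a,b)\log P^k(a,b)$, where $P^k$ is the ordinary matrix power. Gibbs' inequality gives
$$f_X(\{1,\dots,k-1\})\le\Lambda_k(\mu). \tag{8}$$
Equality holds for the *bridge*, whose conditional law given its ends is proportional to $\prod_tP(X_{t-1},X_t)$.

**Claim.** *If $\alpha=\gamma$, then $\Phi_k(\mu)>0$ if and only if $\Lambda_k(\mu)>0$.*

One direction is (8). For the other, suppose $\Lambda_k(\mu)>0$ and let $X$ be the bridge. Given the ends, its increments $Y_t=X_t-X_{t-1}\bmod2$ are exchangeable. Hence
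$$h_r=H(Y_1,\dots,Y_r\mid X_0,X_k)$$
is concave in $r$, with $h_0=0$. Also $b=\mathbb E\log P(X_{t-1},X_t)$ does not depend on $t$, and $h_k+kb=\Lambda_k(\mu)$.

Let $r=|J(S)|$. Since $X_S$ and the ends determine $(Y_t)_{t\in J(S)}$,
$$f_X(S)\ge h_r+rb\ge\frac rk\Lambda_k(\mu).$$
This is positive if $r>0$. If $r=0$, then $f_X(S)=H(X_S\mid X_0,X_k)>0$, because $P$ is positive. The claim follows.

**(a)** The diagonal entries of $P^k$ equal $m_k^+$, and the off-diagonal entries equal $m_k^-\le m_k^+$. So the point mass at $(0,1)$ minimises every $\Lambda_k$. Now apply the claim and Theorem 1.

**(b)** The entries are as in (a) for even $k$, and are interchanged for odd $k$. Let $x=\mu(0,1)+\mu(1,0)$. Then $\Lambda_k(\mu)>0$ exactly when $x\in I_k$, where
$$I_k=\{x\in[0,1]:x<t_k\}\ \ (k\text{ even}),\qquad I_k=\{x\in[0,1]:1-x<t_k\}\ \ (k\text{ odd}).$$
Note that $I_1=\emptyset$. The sequence $m_k^-$ is increasing. The sequence $m_k^+$ is convex with $m_0^+=1$, so it is increasing once it exceeds $1$. Hence $I_k\subseteq I_{k+2}$. Therefore $D(P)\le k$ exactly when $I_{k-1}\cup I_k=[0,1]$, that is, when $t_{k-1}+t_k>1$.

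**(c)** Lowering $\alpha$ only deletes edges, so assume $\alpha=\gamma$. Let $\lambda=\beta+\gamma$. Then $|\beta-\gamma|<1/\lambda$, since $|\beta^2-\gamma^2|<1$. If $\lambda^k\ge1+\sqrt2$, then
$$2m_k^->\lambda^k-\lambda^{-k}\ge2 .$$
Thus $\Lambda_k(\mu)>0$ for every $\mu$, and $D(P)\le k$.

For sharpness, take $\alpha=\gamma=1$ and let $\beta\to0$. If $k\beta\to x$, then $m_k^-\to\sinh x$. So (a) gives $D(P)\sim\log(1+\sqrt2)/\log(1+\beta)$. ∎

**Remark.** In general the entropy formula cannot be replaced by the first-moment quantity $\Lambda_k$. Take $\alpha=1$ and $\gamma=\beta^2$, and let $\beta$ decrease to $\beta_0=(\sqrt5-1)/2$. Then $P^k=(1+\beta^2)^{k-1}P$. For $\beta$ near $\beta_0$, all entries of $P^4$ exceed $1$, while $P^k(0,0)<1$ for $k\le3$. So first moments predict diameter $4$.

Suppose that along a sequence $\beta\downarrow\beta_0$ there are $4$-walks from $0$ to $0$ with all $f(S)>0$. For $t=1,3$ we have
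$$0<f(\{t\})=\log d_0-\mathrm{KL}\big(X_t\,\|\,M(0,\cdot)\big),$$
and $d_0\to1$. Hence $f(\{t\})\to0$ and $\mathbb P(X_t=0)\to\beta_0^2$. By subadditivity and Gibbs' inequality,
$$f(\{1,2,3\})\le f(\{1\})+f(\{3\})+\mathbb E\log P^2(X_1,X_3)\to\log(1+\beta_0^2)+2\beta_0^2\log\beta_0<-0.04 .$$
This is a contradiction. So the diameter is a.a.s. at least $5$ for $\beta$ slightly above $\beta_0$.

## 6. Proof of Theorem 3(a)

If $\rho<1$, choose $L$ with $\mathbf 1^{\mathsf T}P^L\mathbf 1<1$. The expected number of paths of length $L$ is at most $(\mathbf 1^{\mathsf T}P^L\mathbf 1)^n\to0$, and we are done.

Now assume (2), which says that $s:=g(\pi)>0$. Write $g(x)$ for the value of $g$ at the type of the word $x$. Given $\varepsilon>0$, call $x$ *rich* if $g(x)\ge\varepsilon$, and *poor* otherwise.

**Step 1.** *There are $\varepsilon\in(0,s/2]$ and $L$ such that a.a.s. no path of length $L$ consists of poor vertices.*

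Let $M_\eta(a,b)=d_a^{-\eta}M(a,b)$, and let $r(\eta)$ be its Perron eigenvalue. We have $r(0)=1$. The derivative formula for a simple eigenvalue gives
$$r'(0)=-\sum_a\pi(a)\log d_a=-s<0 .$$
Fix $\eta>0$ with $r(\eta)<1$. Then fix $\varepsilon\in(0,s/2]$ with $e^{(1+\eta)\varepsilon}r(\eta)<1$.

The expected number of paths of length $L$ with all vertices poor is at most
$$\sum_{x_0,\dots,x_L}\ \prod_{t=1}^Lp(x_{t-1},x_t)\,e^{(1+\eta)n(\varepsilon-g(x_{t-1}))}
=\Big(e^{(1+\eta)\varepsilon L}\,\mathbf 1^{\mathsf T}M_\eta^L\mathbf 1\Big)^n .$$
For a large constant $L$, this tends to zero.

**Step 2.** *There is a constant $L'$ such that a.a.s. any two rich vertices are at distance at most $L'$.*

Let $\theta\in(-1,1)$ be the second eigenvalue of $M$. Since there are only two letters,
$$g(\tau M^t)-s=\theta^t\big(g(\tau)-s\big). \tag{9}$$
Call a law or a vertex *central* if $|g-s|\le s/2$. By (9), central laws are $(s/2)$-expanding. By Lemmas 4 and 5 and compactness, a.a.s. all central vertices are within bounded distance of each other.

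Next let $g(\tau)\ge\varepsilon$, and let $(X_0,X_1,X_2)$ be the chain $M$ started from $\tau$. With root set $R=\{0\}$, equations (3) and (9) give
$$f_X(\{1\})=g(\tau)>0,\qquad f_X(\{1,2\})=(1+\theta)g(\tau)+(1-\theta)s>0 .$$
Also $f_X(\{2\})=H(X_2\mid X_0)>0$, because $M^2$ is positive.

Put $\delta=(1-\theta^2)s/4$. By Lemma 4, (9) and compactness, a.a.s. every rich $x$ is within distance $2$ of some $y$ with
$$\big|g(y)-s-\theta^2(g(x)-s)\big|\le\delta .$$
This $y$ is rich, because $g(y)\ge\theta^2\varepsilon+\frac34(1-\theta^2)s\ge\varepsilon$. If $x$ is not central, then also
$$|g(y)-s|\le\theta^2|g(x)-s|+\delta\le|g(x)-s|-\delta .$$
Since $g$ is bounded, every rich vertex reaches a central one in boundedly many such moves. This proves Step 2.

Finally, consider a shortest path of length greater than $2L$. By Step 1 it has a rich vertex within $L$ steps of each end. By Step 2 its length is at most $2L+L'$. ∎

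## 7. Proof of Theorem 3(b)

Now $\rho\ge1$ and $s=g(\pi)\le0$. Let $|x|$ be the number of ones in $x$. We find a long path inside a suitable layer $|x|=w$, and show that it has no shortcut.

**Choice of the layer.** For $z\ge1$ put
$$r_0=\gamma+\beta z,\qquad r_1=\alpha+\beta/z,$$
so that $\sum_bP(a,b)z^b=r_az^a$. Let $(Y,Y')$ have the symmetric law $\nu(a,b)\propto z^{a+b}P(a,b)$. Its marginal is $\tau(a)\propto z^{2a}r_a$. Since $\mathbb P(Y'=b\mid Y=a)=P(a,b)z^{b-a}/r_a$, we have
$$H(Y'\mid Y)+\mathbb E\log P(Y,Y')=\sum_a\tau(a)\log r_a=:\psi(z). \tag{10}$$

The difference $r_1-r_0$ is strictly decreasing in $z$, and it vanishes at some $z_*\ge1$. At that point $r_0=r_1=\rho$. Thus
$$\psi(1)=s\le0\le\log\rho=\psi(z_*).$$
We choose $z$ with $\psi(z)=0$, and a constant $C_0$, as follows.

* If $\rho=1$, take $z=z_*$ and $C_0=0$.
* If $\rho>1$, take a zero $z\in[1,z_*)$ of $\psi$. Then $r_1>r_0$, and we put $C_0=2/\log(r_1/r_0)$.

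Set
$$w=\lfloor\tau(1)n-C_0\log n\rfloor,\qquad m=\lfloor(n-w)\nu(0,1)/\tau(0)\rfloor .$$
Let $\Gamma$ be the graph on $\{x:|x|=w\}$ that joins words at Hamming distance $2m$. It is regular of degree $\Delta=\binom wm\binom{n-w}m$. Each of its edges lies in $K$ with probability $p_0=\alpha^{w-m}\beta^{2m}\gamma^{n-w-m}$. (If $\gamma=0$, then $m=n-w$ and the last factor is $1$.)

Let $h=H(Y'\mid Y)$, which is positive because $\alpha,\beta>0$. Stirling's formula and (10) give
$$\Delta=e^{hn+O(\log n)},\qquad p_0=e^{-hn+O(\log n)} .$$
So there is a constant $C_1\ge1$ such that $q:=n^{-C_1}/\Delta\le p_0$ for large $n$. Keep each edge of $K\cap\Gamma$ independently with probability $q/p_0$, and call the resulting graph $F$. It contains each edge of $\Gamma$ independently with probability $q$.

**Long paths exist.** Let $L=\lceil cn/\log n\rceil$, where $c=H(Y)/(2C_1)>0$. For a path $Q$ of length $L$ in $\Gamma$, let $\mathcal A_Q$ be the event that $Q$ is a component of $F$. Let $N$ count the paths for which this occurs. Then
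$$\mathbb EN\ge\tfrac12\binom nw(\Delta-L)^Lq^L(1-q)^{\Delta(L+1)}=e^{nH(Y)/2+o(n)}\to\infty .$$
Distinct paths that share a vertex cannot both be components. For vertex-disjoint paths,
$$\mathbb P(\mathcal A_Q\cap\mathcal A_{Q'})\le(1-q)^{-(L+1)^2}\,\mathbb P(\mathcal A_Q)\,\mathbb P(\mathcal A_{Q'}),$$
and the prefactor is $1+o(1)$. By Chebyshev's inequality, a.a.s. $N\ge\mathbb EN/2$.

**Almost none of them has a shortcut.** We show that, uniformly in $Q$,
$$\mathbb P(Q\text{ is not a shortest path in }K\mid\mathcal A_Q)=o(1). \tag{11}$$
Given (11), Markov's inequality shows that a.a.s. fewer than $\mathbb EN/2$ of the paths counted by $N$ fail to be shortest paths. Then $\operatorname{diam}^*K\ge L$, as required.

Conditionally on $\mathcal A_Q$, the pairs $xy$ that are not edges of $Q$ lie in $K$ independently, each with probability at most $p(x,y)$. If $Q$ is not a shortest path, then $K$ contains a *detour*: a path of length at most $L$ that joins two distinct vertices of $Q$ and uses no edge of $Q$.

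*Case $\rho=1$.* Let $\phi,\chi$ be orthonormal eigenvectors of $P$ with eigenvalues $1$ and $\lambda$. Since $P^2$ is positive, $|\lambda|<1$ and all entries of $\phi$ and $\chi$ are nonzero. We have $P^t=\phi\phi^{\mathsf T}+\lambda^t\chi\chi^{\mathsf T}$. By Cauchy–Schwarz, for every $t\ge1$ all entries of $P^t$ are at most
$$\kappa=\max_a\big(\phi_a^2+|\lambda|\chi_a^2\big)<1 .$$
The expected number of detours is therefore at most $(L+1)^2L\kappa^n=o(1)$.

*Case $\rho>1$.* Since $\psi(z)=0$, every $x$ with $|x|\le w$ satisfies
$$\sum_yp(x,y)z^{|y|}=r_1^{|x|}r_0^{n-|x|}z^{|x|}=(r_1/r_0)^{|x|-\tau(1)n}z^{|x|}\le n^{-2}z^{|x|}. \tag{12}$$
Every detour has an initial segment $y_0,\dots,y_t$ with $t\ge1$, $y_0\in Q$, $|y_i|\le w$ for $i<t$, and $|y_t|\ge w$. As $z\ge1$, we have $z^{|y_t|-w}\ge1$. Insert this factor and apply (12) $t$ times. The expected number of such segments of length $t$ is then at most $(L+1)n^{-2t}$, and the sum over $t\ge1$ is $o(1)$.

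This proves (11), and with it Theorem 3. ∎
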